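\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{hypothesis}{Hypothesis}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\br}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Permutation Dickson polynomials of the second kind\\
with nonsquare parameter over $\F_{p^2}$ and $\F_{p^3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E_n(X,a)$ be the Dickson polynomial of the second kind, where $a\in\F_q$ is a nonsquare. The degrees for which it permutes $\F_q$ have so far been classified only for prime $q$. We classify them for $q=p^2$ and $q=p^3$, for all but finitely many primes $p$. Over $\F_{p^2}$ the condition is that $n+1\equiv\pm2$ modulo each of $q-1$ and $q+1$. Over $\F_{p^3}$ there is exactly one further possibility, namely $n+1\equiv\pm p(p+1)\pmod{q-1}$ and $n+1\equiv\pm p(p-1)\pmod{q+1}$. Thus the list of Henderson and Matthews is complete over these fields.
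\end{abstract}

\section{Introduction}

Let $q=p^e$, where $p$ is an odd prime. A permutation polynomial of $\F_q$ is a polynomial that acts bijectively on $\F_q$. The Dickson polynomials of the first kind are classical examples: for $a\ne0$, the polynomial $D_n(X,a)$ permutes $\F_q$ exactly when $\gcd(n,q^2-1)=1$. No such criterion is known for the Dickson polynomials of the second kind,
\[
E_n(X,a)=\sum_{i=0}^{\lfloor n/2\rfloor}\binom{n-i}{i}(-a)^iX^{n-2i};
\]
see \cite{LM,LMT} for background. Their permutation behavior depends on whether $a$ is a square.

For square $a\neq0$, Matthews \cite{Mat} gave a sufficient condition. It was proved necessary by Cohen \cite{Coh} for $q=p$, and by Cipu and Cohen \cite{CC} for $q=p^2$ with $p\ge7$. Further examples in small characteristic are given in \cite{HM95,CM}.

This paper concerns nonsquare $a$. Following Henderson and Matthews \cite{HM98}, we say that $n$ has \emph{sign class} $(A,B)$ if
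\[
n+1\equiv\pm A\pmod{q-1},\qquad n+1\equiv\pm B\pmod{q+1},
\]
with independent signs. Two families are known in every odd characteristic. The first is elementary \cite[Proposition 3.3]{PY}. The second was conjectured in \cite{HM98} and recently proved by Fan and Wang \cite[Theorem 1.2]{FW}.

\begin{proposition}[\cite{FW,PY}]\label{prop:known}
Let $a\in\F_q$ be a nonsquare. Then $E_n(X,a)$ permutes $\F_q$ if $n$ has sign class $(2,2)$, or if $q=q_0^3$ and $n$ has sign class $(q_0(q_0+1),q_0(q_0-1))$.
\end{proposition}

Pang and Yuan \cite{PY} showed that only the class $(2,2)$ occurs when $q=p$, as Qu and Ding \cite{QD} had conjectured. They left the following problem open.

\begin{problem}[{\cite[Section 4]{PY}}]\label{prob}
Determine when $E_n(X,a)$ permutes $\F_{p^e}$ for $e>1$.
\end{problem}

We solve the nonsquare case for $e=2$ and $e=3$ in all but finitely many characteristics.

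\begin{theorem}\label{thm:main}
There is an absolute constant $p_0$ with the following property. Let $p>p_0$ be prime, let $q\in\{p^2,p^3\}$, let $a\in\F_q$ be a nonsquare, and let $n\ge1$. Then $E_n(X,a)$ permutes $\F_q$ if and only if one of the following holds:

(i) $n$ has sign class $(2,2)$;

(ii) $q=p^3$ and $n$ has sign class $(p(p+1),p(p-1))$.
\end{theorem}

Together with \cite{CC}, this classifies the permutations $E_n(X,a)$ of $\F_{p^2}$ for all $a\ne0$ when $p>p_0$. Some lower bound on $p$ is needed, because other sign classes occur for $q=9$ and $q=25$ \cite[Remark 3.2]{PY}. Our proof uses a compactness argument and gives no value for $p_0$. We do not settle Problem~\ref{prob} for $e\ge4$.

Like Cohen \cite{Coh} and Pang and Yuan \cite{PY}, we split power sums of $E_n$ into two sums over roots of unity. The difference is that we use \emph{negative} powers. These are governed by two integers $\kappa_1,\kappa_2$, essentially the inverses of $(n+1)/2$ modulo $(q\pm1)/2$, and we determine their base-$p$ digits.

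Section~2 contains the parametrization of $\F_q$ and a form of Lucas' theorem. Section~3 evaluates the negative power sums, finds the lowest digits of $\kappa_1,\kappa_2$, and bounds the highest ones. Section~4 settles the case $e=2$ and shows that, for $e=3$, the two integers have the same digits up to fixed signs. These digits are computed in Section~5, and Theorem~\ref{thm:main} is deduced in Section~6.

\section{Preliminaries}

From now on $q=p^e$ with $e\in\{2,3\}$, the prime $p$ exceeds a suitable absolute constant, $a\in\F_q$ is a nonsquare, and $N=n+1$. Let $\chi$ be the nontrivial character modulo $4$, and put $P=\chi(p)p$, so that $P\equiv1\pmod4$. For $\tau\in\{1,2\}$ define
\[
M_1=1+P^e,\quad M_2=1-P^e,\quad m_\tau=M_\tau/2,\qquad Y_1=-P,\quad Y_2=P.
\]
Then $\{|M_1|,|M_2|\}=\{q-1,q+1\}$, $m_1$ is odd, and $m_2$ is even. If $e=3$, then $M_\tau=1-Y_\tau^3$.

\subsection{A parametrization of $\F_q$}

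We use the parametrization of \cite[Section 2]{FW}. Let
\[
Z_\tau=\{z\in\F_{q^2}^*:z^{m_\tau}=-1\},\qquad Z=(Z_1\cup Z_2)\setminus\{-1\},\qquad
F(z)=\frac{z^N+z^{-N}-2}{z+z^{-1}-2}.
\]
The sets $Z_1,Z_2$ are disjoint, $-1\in Z_1$, and $|Z|=q-1$. Write $x\in\F_q^*$ as $u+a/u$, where $u^q\in\{u,a/u\}$, and put $z=u^2/a$. Then $z\in Z$. The identity $E_n(x,a)=(u^N-(a/u)^N)/(u-a/u)$ gives
\begin{equation}\label{eq:param}
x^2=a(z+2+z^{-1}),\qquad E_n(x,a)^2=a^nF(z).
\end{equation}
By counting, the pairs $\{x,-x\}\subset\F_q^*$ correspond bijectively to the pairs $\{z,z^{-1}\}\subset Z$.

\begin{lemma}\label{lem:gcd}
Suppose that $E_n(X,a)$ permutes $\F_q$, and let $d_\tau=\gcd(N,M_\tau)$. Then $d_1=2$, $d_2$ is an even divisor of $m_2$, and $4^{d_2}\equiv16\pmod p$.
\end{lemma}

\begin{proof}
Since $E_n(-X,a)=(-1)^nE_n(X,a)$, the integer $N$ is even and $E_n(0,a)=0$. Hence $z^N\ne1$ for all $z\in Z$. As $-Z_1$ is a cyclic group of odd order $|m_1|$, we get $d_1=2$. If $d_2\nmid m_2$, then $N$ is divisible by the largest power $2^k$ dividing $M_2$. This is impossible, because the elements of order $2^k$ lie in $Z$.

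The values $a^nF(z)$ with $z\in Z$ run twice through the nonzero squares. So $\prod_ZF(z)=1$, that is, $\prod_Z(z^N-1)^2=\prod_Z(z-1)^2=4$. On $Z_1\setminus\{-1\}$, the power $z^N$ runs through the nontrivial $|m_1|$th roots of unity, and this contributes $m_1^2=1/4$ to the first product. On $Z_2$ it runs $d_2$ times through the roots of $X^{|m_2|/d_2}+1$, and this contributes $4^{d_2}$.
\end{proof}

\subsection{Centered binomial coefficients}

For $s\ge0$ and $i\equiv s\pmod2$ put
\[
\br si=\binom{s}{(s+i)/2},\qquad b_s(w)=\binom{w+(s-1)/2}{s}.
\]
The polynomial $b_s$ maps $\Z[1/2]$ to itself. It satisfies $b_s(-w)=(-1)^sb_s(w)$ and $b_s(w+\frac12)-b_s(w-\frac12)=b_{s-1}(w)$. Its zeros are given by
\begin{equation}\label{eq:zeros}
b_s(U/4)=0\qquad\text{if } U\equiv2s+2\pmod4\text{ and }|U|\le2s-2.
\end{equation}

\begin{lemma}\label{lem:lucas}
Let $\lambda$ be an odd prime, $\Lambda=\pm\lambda$, and $1\le s,t<\lambda$.

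(a) Modulo $\lambda$, the number $\br{s+t\lambda}{I}$ vanishes unless $I=i+j\Lambda$ with $|i|\le s$, $|j|\le t$, and $i\equiv s$, $j\equiv t\pmod2$. In that case it equals $\br si\br tj$.

(b) Let $U,V,k$ be integers with $U+k\Lambda\equiv2s\pmod4$ and $|U+k\Lambda|\le2\lambda$. If $A\in\Z[1/2]$ and $4A\equiv U+V\Lambda\pmod{\lambda^2}$, then
\[
b_{s+t\lambda}(A)\equiv(\sgn\Lambda)^t\,b_s\Bigl(\frac U4\Bigr)b_t\Bigl(\frac{V-k}4\Bigr)\pmod\lambda.
\]
\end{lemma}

\begin{proof}
Part (a) is Lucas' theorem. In (b) we have $A+(s+t\lambda-1)/2\equiv y_0+y_1\lambda\pmod{\lambda^2}$, where
\[
y_0=\frac{U+k\Lambda}4+\frac{s+\lambda-1}2,\qquad y_1=(\sgn\Lambda)\frac{V-k}4+\frac{t+\lambda-1}2.
\]
Here $y_0$ is an integer with $0\le y_0<\lambda+s$. If $y_0<\lambda$, Lucas' theorem gives the claim. Otherwise it shows that both sides vanish.
\end{proof}

\section{Negative power sums and first restrictions}

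In Sections 3--5 we assume that $E_n(X,a)$ permutes $\F_q$. Choose integers $\kappa_\tau$ with
\begin{equation}\label{eq:kappa}
\gcd(\kappa_\tau,M_\tau)=1,\qquad \kappa_\tau N\equiv\pm d_\tau\pmod{M_\tau},
\end{equation}
and put $\theta_\tau=\kappa_\tau/m_\tau$. We may take $|\theta_1|<1$. If $d_2=2$, then $\kappa_2$ may be changed by multiples of $m_2$, and we take $|\theta_2|<1/2$. The signs of the $\kappa_\tau$ are still free. Note that $\theta_\tau B\notin\Z$ for $0<|B|<|m_\tau|$.

\begin{proposition}\label{prop:master}
For every even $S$ with $0<S<q-1$,
\begin{equation}\label{eq:master}
\sum_{\tau=1}^2\ \sum_{B,l}(-1)^{B+l}\br{S}{2B}\,b_S\Bigl(\frac{\kappa_\tau B-lm_\tau}{d_\tau}\Bigr)\equiv0\pmod p.
\end{equation}
The inner sum is over the integers $B,l$ with $d_\tau\mid\kappa_\tau B-lm_\tau$ and $|l-\theta_\tau B|<d_\tau$.
\end{proposition}

\begin{proof}
We have $\sum_{x\ne0}E_n(x,a)^{-S}=0$, and so $\sum_ZF(z)^{-S/2}=0$. Fix $\tau$ and omit it from the notation. The map $z\mapsto z^\kappa$ permutes $Z\cap Z_\tau$. With $y=z^{d/2}-z^{-d/2}$ we have
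\[
F(z^\kappa)^{-S/2}=(-1)^{S/2}y^{-S}\sum_B(-1)^B\br S{2B}z^{\kappa B}.
\]
If $|M|=q-1$ then $y^{q-1}=1$, and if $|M|=q+1$ then $y^{q-1}=-1$. In both cases $y^{-S}=-y^{q-1-S}/(2|m|)$. The right side vanishes at $z=-1$, so after this replacement we may sum over all of $Z_\tau$.

The congruence $(-1)^h\binom{q-1-S}h\equiv\binom{h+S}S\pmod p$ gives
\[
y^{q-1-S}=\sum_{|A|\le(q-1)/2}b_S(A)z^{-dA}.
\]
As $b_S(\pm1/2)=0$, the range may be replaced by $|A|<|m|$. Finally, $\sum_{z\in Z_\tau}z^{\kappa B-dA}$ equals $(-1)^l|m|$ if $\kappa B-dA=lm$ for an integer $l$, and equals $0$ otherwise.
\end{proof}

The divisibility condition in \eqref{eq:master} says that $l\equiv B\pmod2$ for $\tau=1$, and that $d_2\mid B$ for $\tau=2$.

\begin{lemma}\label{lem:low}
We have $d_2=2$ and $\kappa_1,\kappa_2\equiv\pm1\pmod p$.
\end{lemma}

\begin{proof}
Choose the signs so that $\theta_1,\theta_2>0$. Put $d=d_2$, and put $w=2\kappa_1$ and $v=2/d$ in $\F_p$. Let $f_S(U)=4^SS!\,b_S(U/4)$, so that
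\[
f_2=U^2-4,\qquad f_4=(U^2-36)f_2,\qquad f_6=(U^2-100)f_4.
\]
Let $T_\tau(S)$ be $4^SS!$ times the inner sum in \eqref{eq:master}. For $\tau=1$ and $B=0,1,2$, the sets of values of $l$ are $\{0\}$, $\{\pm1\}$, $\{0,2\}$. For $B=3$ the set is $\{1,l'\}$ with $l'\in\{-1,3\}$. Hence
\begin{align*}
T_1(2)&=4w^2-20,\\
T_1(4)&=80w^4-128w^3-992w^2+512w+2832,\\
T_1(6)&=20f_6(0)+30\bigl(f_6(w-1)+f_6(w+1)\bigr)+12\bigl(f_6(2w)+f_6(2w-2)\bigr)\\
&\quad+2\bigl(f_6(3w-1)+f_6(3w-l')\bigr).
\end{align*}
The terms of $T_2(S)$ with $B=0$ sum to $\br S0\sum_{|l|\le d}(-1)^lf_S(vl)$. For $k=0,2,4,6$, the sum $\sum_{|l|\le d}(-1)^ll^k$ equals $1$, $d^2+d$, $d^4+2d^3-d$, $d^6+3d^5-5d^3+3d$. So for $S=2,4,6$ these terms contribute
\begin{equation}\label{eq:B0}
4v,\qquad-12v^3-384v,\qquad120(v^5+40v^3+1024v).
\end{equation}
In particular, the equation for $S=2$ is $v=5-w^2$.

Suppose that $d>2$. Then \eqref{eq:B0} gives the whole of $T_2(S)$. The equation for $S=4$ becomes $4(w-1)G(w)=0$, where
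\[
G(w)=3w^5+3w^4-22w^3-54w^2+19w+147.
\]
The polynomial $G$ is irreducible over $\mathbb Q$, since $G(1+2y)/32=3y^5+9y^4+5y^3-9y^2-8y+3$ is irreducible modulo $2$. The equation for $S=6$ is given by a polynomial in $\Z[w]$ with constant term $463320$ if $l'=-1$, and $508680$ if $l'=3$. Neither number is divisible by $7$, so by Gauss' lemma $G$ divides neither polynomial. For large $p$ we conclude that $w=1$. Thus $v=4$ and $2d\equiv1\pmod p$.

We can now write $2d=1+\alpha P$ and $1-P^e=(1+\alpha P)(1+\beta P)$ with $\alpha,\beta\in\Z$. If $\alpha\beta=0$, then $2d\in\{1,1-P^e\}$. Otherwise $\alpha+\beta=-kP$ and $\alpha\beta=k-P^{e-2}$ for some integer $k$. The inequality $|\alpha+\beta|\le|\alpha\beta|+1$ gives $k=0$ if $e=2$, and $|k|\le1$ if $e=3$. For $e=2$ it follows that $2d=1\pm P$. For $e=3$, the values $k=0$ and $k=1$ would make $P$ and $(P+2)^2-8$ squares, respectively. The value $k=-1$ gives $(\alpha+1)(\beta+1)=0$, so $2d\in\{1-P,1+P+P^2\}$.

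Since $2d$ is a positive multiple of $4$, only $2d=p+1$ and $2d=p^3+1$ remain. In both cases $4^d\equiv4\pmod p$, contrary to Lemma~\ref{lem:gcd}.

Therefore $d=2$, $v=1$ and $w=\pm2$. Put $w'=4\kappa_2$. The terms of $T_2(S)$ with $B=\pm2$ sum to $2\br S4\sum_{l=-1}^2(-1)^lf_S(w'-l)$. The equation for $S=4$ becomes
\[
-8(2w'-3)(w'^2-16)=0.
\]
At $w'=3/2$ the formula for $T_2(6)$ gives $-16785$, while that for $T_1(6)$ gives a bounded even integer. Their sum is nonzero modulo a large prime. Hence $w'=\pm4$.
\end{proof}

We fix the signs from now on so that $\kappa_1\equiv\kappa_2\equiv1\pmod p$. To bound the $\kappa_\tau$, we consider the first exponent at which a new term enters the power sum. The same device is used for positive powers in \cite{PY}.

\begin{lemma}\label{lem:size}
We have $|\theta_\tau|<6/(p-9)$ for $\tau=1,2$. If $\theta_1Y_1>0$ and $\theta_2Y_2>0$, then $|\theta_\tau|<2/(p-3)$ for $\tau=1,2$.
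\end{lemma}

\begin{proof}
Let $B_\tau$ be the least positive integer with $B_\tau\equiv\tau\pmod2$ and $|\theta_\tau|B_\tau>1$. Then $B_1\ge3$, $B_2\ge4$, and $|\theta_\tau|<1/(B_\tau-2)$ whenever $B_\tau\le p$. Let $H=\min(B_1,B_2)$. It suffices to prove that $H\ge(p+3)/6$, and that $2H>p$ under the extra assumption.

Suppose that $S=2H<p$. Let $\tau$ be the unique index with $H=B_\tau$, and put $g=\sgn\theta_\tau$. We compare \eqref{eq:master} with the same identity for the permutation $E_1(X,a)=X$, for which $\kappa_1=\kappa_2=1$. In both identities the summand is congruent to $(-1)^{B+l}\br S{2B}b_S((2B-l)/4)$. The terms with $l=\pm2$ have $B$ even, and they vanish by \eqref{eq:zeros}.

We have $|\theta_1B|<2$ and $|\theta_2B|<2$ for even $|B|\le H$, and $|\theta_1B|<3$ for odd $|B|\le H$. So the remaining index sets differ in just one way: in the $\tau$th sum, the pairs $\pm(H,-g)$ are replaced by $\pm(H,3g)$. Subtracting the identities gives
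\[
b_{S-1}\bigl((2H-g)/4\bigr)\equiv0\pmod p.
\]
Thus $p$ divides one of the odd integers $2H-g+4k$ with $|k|\le H-1$. They lie strictly between $-p$ and $3p$, so one of them equals $p$. It follows that $p\le6H-3$ and $p\equiv2H-g\pmod4$. If $g=\sgn Y_\tau$, then $2H-g\equiv-p\pmod4$ for either value of $\tau$, which is a contradiction.
\end{proof}

\section{Comparison of the remaining digits}

The results of Section~3 allow us to use the following notation.

\begin{hypothesis}\label{hyp}
We have $d_1=d_2=2$ and
\[
\kappa_\tau=1-\delta_\tau Y_\tau-r_\tau Y_\tau^2,
\]
where $\delta_\tau,r_\tau$ are integers with $|\delta_\tau|<p/2$ and $|r_\tau|\le3$. If $e=2$, then $r_\tau=0$ and $|\delta_\tau|\le3$. Since $\kappa_\tau$ is odd, $\delta_\tau\equiv r_\tau\pmod2$.
\end{hypothesis}

This section proves the following statement.

\begin{proposition}\label{prop:compare}
If $e=2$, then $\kappa_1=\kappa_2=1$. If $e=3$, then $(r_1,\delta_1)=(r_2,\delta_2)$, and $\delta_1=0$ when $r_1$ is even.
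\end{proposition}

We shall use twice the following remark.

\begin{lemma}\label{lem:three}
If $e=3$, then the pairs $(r_1,\delta_1)$ and $(r_2,\delta_2)$ do not both lie in $\{(1,-3),(-3,1)\}$.
\end{lemma}

\begin{proof}
One of the $Y_\tau$ is congruent to $1$ modulo $3$. For this $\tau$, both $M_\tau$ and $\kappa_\tau$ would be divisible by $3$, contrary to \eqref{eq:kappa}.
\end{proof}

\subsection{Exponents with two digits}

Fix $s\ge1$ and $t\in\{1,2\}$ with $s\equiv t\pmod2$, and let $p$ be large in terms of $s$. Take $S=s+tp$ in \eqref{eq:master}, and apply Lemma~\ref{lem:lucas} with $\Lambda=-Y_\tau$. For $2B=i-jY_\tau$ we have
\[
2(\kappa_\tau B-lm_\tau)\equiv(i-l)-(\delta_\tau i+j)Y_\tau\pmod{p^2}.
\]
After removing a common sign we obtain
\begin{equation}\label{eq:two}
\sum_\tau\sum_{i,j}\br si\br tj\sum_{l\in W_\tau(i,j)}\varepsilon_\tau\,
b_s\Bigl(\frac{i-l}4\Bigr)b_t\Bigl(\frac{\delta_\tau i+j-k}4\Bigr)\equiv0\pmod p.
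\end{equation}
Here the \emph{window} $W_\tau(i,j)$ is the set of integers at distance less than $2$ from
\[
\omega_\tau(i,j)=\kappa_\tau(i-jY_\tau)/M_\tau.
\]
It lies in $[-8,8]$ by Lemma~\ref{lem:size}, and it consists of four consecutive integers unless $i=j=0$. The weight $\varepsilon_\tau$ and the integer $k\in\{0,\pm1,\pm2\}$ are as follows, with all congruences modulo $4$:
\begin{equation}\label{eq:rules}
\begin{aligned}
\tau=1:&\quad \varepsilon_1=1\ \text{ if }i+j\equiv2l, &&k\equiv2s+l-i;\\
\tau=2:&\quad \varepsilon_2=(-1)^{l+t}\ \text{ if }i\equiv j, &&k\equiv2s+i-l.
\end{aligned}
\end{equation}
In all other cases $\varepsilon_\tau=0$. If $k\equiv2$, then $k=2\sgn((i-l)Y_\tau)$; when also $i=l$, the term vanishes and the sign is irrelevant. Each term is unchanged when $i,j,l$ are all negated.

\subsection{Passage to characteristic zero}

Suppose that Proposition~\ref{prop:compare} fails for infinitely many primes. Choose one counterexample for each of them, and choose a nonprincipal ultrafilter on this set of primes. The ultraproduct $K$ of the fields $\F_p$ has characteristic zero, and the integers $\delta_\tau$ define elements $\delta_\tau\in K$. We say ``almost all $p$'' with reference to the ultrafilter.

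A quantity with finitely many possible values is constant for almost all $p$. This applies to $e$, to $r_\tau$, and to $W_\tau(i,2)$ for each fixed even $i$. Write $W_\tau(i)$ for the constant value of the last set. The function $\omega_\tau(i,2)$ is affine in $i$ with slope $O(1/p)$. Hence $W_\tau(i)$ is monotone in $i$, and any two of its values differ by a shift of at most $1$. So it equals one of two windows $W_\tau^+,W_\tau^-$, namely its eventual values as $i\to+\infty$ and $i\to-\infty$.

Take $t=2$ and an even $s\ge10$ in \eqref{eq:two}. The terms with $k=\pm2$ vanish by \eqref{eq:zeros}, and $32b_2(V/4)=V^2-4$. Thus, in $K$,
\begin{equation}\label{eq:limit}
\sum_\tau\sum_{j\in\{0,2\}}\sum_{i,l}\varepsilon\br si\,b_s\Bigl(\frac{i-l}4\Bigr)\bigl((\delta_\tau i+c)^2-4\bigr)=0
\qquad(s\ge10\text{ even}).
\end{equation}
Here $l\in\{0,\pm1\}$ if $j=0$, and $l\in W_\tau(i)$ if $j=2$. By \eqref{eq:rules}, only the following terms occur.
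\begin{itemize}
\item \emph{Even terms:} $l\equiv i\equiv j\pmod4$. Here $\varepsilon=1$ and $c=j$.
\item \emph{Odd terms:} $l$ is odd and $i\equiv j+2\tau\pmod4$. Here $\varepsilon=-(-1)^{(i+j)/2}$ and $c=j+(-1)^{j/2}\chi(l)$.
\end{itemize}

\subsection{A parity restriction}

A window of four consecutive integers contains two odd integers $\mu\pm1$. We call it \emph{good} if $\mu\equiv2\pmod4$.

\begin{lemma}\label{lem:good}
If $\delta_\tau\ne0$ in $K$, then $W_\tau^+$ and $W_\tau^-$ are good. Consequently all the windows $W_\tau(i)$ have the same value of $\mu$.
\end{lemma}

\begin{proof}
We reduce \eqref{eq:limit} modulo auxiliary primes. Let $R=\Z[1/2,\delta_1,\delta_2]\subset K$. An element $x\in R$ that lies in $\lambda R$ for infinitely many primes $\lambda$ is zero. Indeed, otherwise these primes would all be units in $R[1/x]$, a finitely generated ring of characteristic zero.

Fix an odd $\sigma\ge11$. Let $\lambda$ be a large prime, put $\Lambda=\chi(\lambda)\lambda$, and take $s=\sigma+\lambda$. By Lemma~\ref{lem:lucas}, only the indices $i=h+\nu\Lambda$ with $h$ odd, $|h|\le\sigma$ and $\nu=\pm1$ survive modulo $\lambda$. For these,
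\[
\br si b_s\Bigl(\frac{i-l}4\Bigr)\equiv\chi(\lambda)\,\frac{\nu-k'}4\br\sigma h b_\sigma\Bigl(\frac{h-l}4\Bigr)\pmod\lambda,
\]
where $k'\equiv l-h+2\pmod4$ and $|k'|\le2$. The prescribed class of $i$ modulo $4$ forces $\nu=-(-1)^{i/2}\chi(h)$.

For an even term $k'=-\nu$, and so $\varepsilon(\nu-k')=-2(-1)^{j/2}\chi(h)$. For an odd term with $h\equiv l\pmod4$, the factor $b_\sigma((h-l)/4)$ vanishes. For the other odd terms $k'=0$, and so $\varepsilon(\nu-k')=(-1)^{j/2}\chi(h)$.

For $j=2$, the window is $W_\tau^+$ or $W_\tau^-$ according to the sign of $\nu\chi(\lambda)$. The resulting element of $R$ therefore depends on $\lambda$ only through $\chi(\lambda)$. It must be zero for each value of $\chi(\lambda)$. Removing the factor $\chi(\lambda)/4$ and adding the two identities, we get
\begin{equation}\label{eq:aux}
\sum_\tau\sum_{\pm}\sum_{j,l}\gamma(j,l)\sum_h\chi(h)\br\sigma h b_\sigma\Bigl(\frac{h-l}4\Bigr)\bigl((\delta_\tau h+c)^2-4\bigr)=0.
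\end{equation}
Here $l\in\{0,\pm1\}$ for $j=0$, and $l\in W_\tau^\pm$ for $j=2$. The weight $\gamma(j,l)$ is $(-1)^{j/2}$ for odd $l$, is $-2(-1)^{j/2}$ for $l\equiv j\pmod4$, and is $0$ otherwise.

Up to sign, $f\mapsto\sum_h\chi(h)\br\sigma hf(h)$ is a central difference of order $\sigma$. It annihilates $h^k$ for $k<\sigma$ and for $k=\sigma+1$. Hence its values on $h^kb_\sigma((h-l)/4)$ for $k=0,1,2$ are a common nonzero multiple of
\[
1,\qquad-\sigma l,\qquad\binom\sigma2l^2+\beta_\sigma,
\]
where neither the multiple nor $\beta_\sigma$ depends on $l$. Since $\sum_l\gamma(j,l)=0$, the number $\beta_\sigma$ cancels in \eqref{eq:aux}. What remains is a quadratic polynomial in $\sigma$ with infinitely many zeros. Therefore
\begin{equation}\label{eq:PhiPsi}
\delta_1^2\Phi_1+\delta_2^2\Phi_2=0,\qquad\delta_1\Psi_1+\delta_2\Psi_2=0,
\end{equation}
where $\Phi_\tau=\sum_\pm\sum_{j,l}\gamma\,l^2$ and $\Psi_\tau=\sum_\pm\sum_{j,l}\gamma\,lc$.

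Consider one window, and let $l_0$ be its element congruent to $2$ modulo $4$. Together with the terms for $j=0$, it contributes
\[
2(l_0^2-\mu^2)\ \text{ to }\Phi_\tau,\qquad 2+2(-1)^{\mu/2}+4(l_0-\mu)\ \text{ to }\Psi_\tau.
\]
For a good window both numbers are $0$. Otherwise $4\mid\mu$ and $l_0=\mu+2g$ with $g=\pm1$, and the numbers are $8(1+g\mu)$ and $4(1+2g)$. If $W_\tau^+\ne W_\tau^-$ and neither is good, they have the same $\mu$ and opposite $g$, so $(\Phi_\tau,\Psi_\tau)=(16,8)$. Thus, unless both $W_\tau^\pm$ are good, $\Psi_\tau\ne0$ and $\Phi_\tau$ is a power of $2$ times an integer congruent to $1$ modulo $4$.

If the lemma failed, \eqref{eq:PhiPsi} would give $\delta_1\Psi_1=-\delta_2\Psi_2\ne0$, and then $\Phi_1\Psi_2^2=-\Phi_2\Psi_1^2$. The signed odd parts of the two sides are congruent to $1$ and $-1$ modulo $4$, a contradiction.
\end{proof}

The value of $\mu$ for $W_\tau(0)$ is the even integer nearest to $\omega_\tau(0,2)$. If $e=2$, then $\omega_\tau(0,2)=\pm2\delta_\tau+O(1/p)$ with $\delta_\tau$ even, so this window is not good. Hence $\delta_1=\delta_2=0$ for almost all $p$, contrary to the choice of the counterexamples.

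We may therefore assume that $e=3$. Writing $Y=Y_\tau$, we have
\[
\bigl|\omega_\tau(0,2)+2r_\tau\bigr|=\Bigl|\frac{2(\delta_\tau Y^2-Y+r_\tau)}{1-Y^3}\Bigr|<1.
\]
So $\mu=-2r_\tau$, and Lemma~\ref{lem:good} shows that $\delta_\tau\ne0$ exactly when $r_\tau$ is odd. If $\delta_\tau=0$, then $\omega_\tau(i,2)\to-2r_\tau$ for each fixed $i$. In all cases, the odd elements of $W_\tau(i)$ are $-2r_\tau\pm1$ for every $i$.

\subsection{Comparison of the two sums}

The even terms of \eqref{eq:limit} with $j=2$ vanish if $\delta_\tau=0$, and have $l=-2r_\tau$ otherwise. Thus the relevant values of $l$ no longer depend on $i$. We may sum over all even $i$ if we use the weights
\[
\tfrac12\bigl((-1)^{\tau-1}-(-1)^{(i+j)/2}\bigr)\ \text{ for odd }l,\qquad(-1)^{(i+j)/2}\ \text{ for even }l.
\]
For even $l$, the added terms vanish by \eqref{eq:zeros}.

Let $Q$ be a polynomial of degree at most $2$, and let $\partial=d/du$. The formula $b_s(w)=4\Res_{u=0}e^{4wu}(2\sinh2u)^{-s-1}$ gives
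\begin{equation}\label{eq:res}
\sum_i\br si b_s\Bigl(\frac{i-l}4\Bigr)Q(i)=2^{-s}\Res_{u=0}\frac{e^{-lu}\,Q(\partial)\cosh^su}{(\sinh u\cosh u)^{s+1}}.
\end{equation}
Inserting $(-1)^{i/2}$ on the left replaces $\cosh^su$ in the numerator by $(-1)^{s/2}\sinh^su$. The pole then has order at most $3$. So each alternating sum is $(-1/4)^{s/2}$ times a polynomial in $s$.

For odd $l$, substitute $x=\sinh u$ in \eqref{eq:res}, and write $C=\cosh u=(1+x^2)^{1/2}$. Let $\langle f\rangle$ be the coefficient of $x^s$ in $f$, divided by $\binom{-1/2}{s/2}$. For $Q(i)=i^k$, the sum \eqref{eq:res} equals $2^{-s}\binom{-1/2}{s/2}g_k(l)$, where
\begin{gather*}
g_0(l)=\langle C^{-2}\cosh lu\rangle,\qquad g_1(l)=-s\langle C^{-3}\sinh u\sinh lu\rangle,\\
g_2(l)=\bigl\langle(s^2C^{-2}-s(s-1)C^{-4})\cosh lu\bigr\rangle.
\end{gather*}
These are rational functions of $s$. Indeed, for $k=-3,-1,1,3,5$ the values of $\langle C^k\rangle$ are
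\[
s+1,\quad1,\quad\frac{-1}{s-1},\quad\frac3{(s-1)(s-3)},\quad\frac{-15}{(s-1)(s-3)(s-5)},
\]
and we have the finite expansions
\begin{align*}
\cosh lu&=\chi(l)\,l\Bigl(C-\frac{l^2-1}6C^3+\frac{(l^2-1)(l^2-9)}{120}C^5-\cdots\Bigr),\\
\sinh u\sinh lu&=-\chi(l)\Bigl(1-\frac{l^2+1}2C^2+\cdots\Bigr).
\end{align*}
Define
\[
R_\tau(s)=\sum\bigl(\delta_\tau^2g_2(l)+2\delta_\tau c\,g_1(l)+(c^2-4)g_0(l)\bigr)\in K(s),
\]
where the sum is over the four pairs $(j,l)=(0,\pm1),\,(2,-2r_\tau\pm1)$. After division by $(-1/4)^{s/2}$, equation \eqref{eq:limit} says that $2^{-s}\binom s{s/2}(R_1(s)-R_2(s))$ is a polynomial in $s$. The sequence $2^{-s}\binom s{s/2}$ is not a rational function of $s$, as it has rational values and is asymptotic to $\sqrt{2/(\pi s)}$. We conclude that
\begin{equation}\label{eq:R}
R_1=R_2.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
It remains to deduce from \eqref{eq:R} that $(r_1,\delta_1)=(r_2,\delta_2)$. Expanding at $s=\infty$ gives
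\begin{align*}
g_0(l)&=\chi(l)\,l+O(1/s),\qquad g_1(l)=\chi(l)\Bigl(s^2-\frac{l^2-1}2s\Bigr)+O(1),\\
g_2(l)&=\chi(l)\,l\Bigl(-s^3+s^2+s+\frac{l^2-1}6s^2+\frac{(l^2-1)(l^2-9)}{120}s\Bigr)+O(1).
\end{align*}
Omit the index $\tau$. If $r$ is even, then $\delta=0$ and $R=16r-4+O(1/s)$. If $r$ is odd, then $\delta\ne0$ and
\begin{equation}\label{eq:expand}
-\tfrac14R=r^2\delta^2s^2+\bigl(3(r^2-1)\delta^2+\alpha_r\delta\bigr)s+O(1),
\end{equation}
where $\alpha_1=2$, $\alpha_{-1}=\alpha_3=-6$ and $\alpha_{-3}=-30$. Hence $r_1\equiv r_2\pmod2$, and the pairs are equal if $r_1$ is even.

Let $r_1,r_2$ be odd. If $|r_1|=|r_2|$, then \eqref{eq:expand} gives $\delta_1=\pm\delta_2$ and $\alpha_{r_1}\delta_1=\alpha_{r_2}\delta_2$. This forces $r_1=r_2$ and $\delta_1=\delta_2$.

Otherwise call the pairs $(r,\delta)$ and $(r',\delta')$, where $|r|=3$ and $|r'|=1$. Then
\begin{equation}\label{eq:mixed}
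\delta'=\pm3\delta,\qquad24\delta+\alpha_r=\alpha_{r'}\delta'/\delta\in\{\pm6,\pm18\}.
\end{equation}
A pole at $s=5$ can come only from $\langle C^5\rangle$, which occurs only in the single term with $|l|=7$. Its coefficient there is $64\bigl((c-\delta s\sgn l)^2-4\bigr)$, and by \eqref{eq:R} this must vanish at $s=5$. For $r=3$ we have $(l,c)=(-7,1)$, so $\delta\in\{1/5,-3/5\}$. For $r=-3$ we have $(l,c)=(7,3)$, so $\delta\in\{1,1/5\}$. Now \eqref{eq:mixed} leaves only $(r,\delta)=(-3,1)$ and $(r',\delta')=(1,-3)$.

Since $|\delta_\tau|<p/2$, the equalities just found in $K$ hold between integers for almost all $p$. The last case is therefore excluded by Lemma~\ref{lem:three}. So the proposition holds for almost all of the chosen counterexamples, a contradiction.
\end{proof}

\section{Determination of the digits in the cubic case}

Let $e=3$, and write $(r,\delta)$ for the common value of the pairs $(r_\tau,\delta_\tau)$.

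\begin{proposition}\label{prop:digits}
We have $(r,\delta)\in\{(0,0),(1,1)\}$.
\end{proposition}

\begin{proof}
If $r=0$, then $\delta=0$. Since $\theta_\tau Y_\tau=2r+2\delta/Y_\tau+O(1/p)$, the second part of Lemma~\ref{lem:size} excludes $r\ge2$. So let $r\in\{-3,-2,-1,1\}$.

We use \eqref{eq:two} with $s=t=1$. By symmetry we may keep only $j=1$, and we obtain
\[
\Sigma:=\sum_\tau\sum_{i=\pm1}\sum_{l\in W_\tau(i,1)}\varepsilon_\tau(i-l)(\delta i+1-k)\equiv0\pmod p.
\]
By \eqref{eq:rules}, the terms with nonzero weight are as follows. For $\tau=1$ and even $l$ they have $i=-1$, and in all other cases they have $i=1$.
\[
\begin{array}{c|c|c}
l\bmod4&\tau=1&\tau=2\\ \hline
0&-(1+l)(2-\delta)&-(1-l)(2+\delta)\\
2&(1+l)\delta&-(1-l)\delta\\
3&(1-l)(\delta+1)&(1-l)(\delta+1)\\
1&(1-l)(\delta+1)-2|1-l|\sgn Y_1&(1-l)(\delta+1)-2|1-l|\sgn Y_2
\end{array}
\]
With $Y=Y_\tau$ we have
\[
\omega_\tau(i,1)+r=\frac{(\delta-ri)Y^2-(\delta i+1)Y+i+r}{1-Y^3}.
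\]
This number lies in $(-1,1)$, and it is nonzero by \eqref{eq:kappa}. Let $\eta_\tau(i)$ be its sign. Then
\[
W_\tau(i,1)=\{-r-1,\ -r,\ -r+1,\ -r+2\eta_\tau(i)\}.
\]
If $\delta\ne ri$, then $\eta_\tau(i)=-\sgn((\delta-ri)Y_\tau)$. If $\delta=r$, then $r\ne-1$ and $\eta_\tau(1)=\sgn(r+1)$.

\emph{Case $r=-2$.} Here $\delta=0$ and $\eta_1(-1)=\eta_2(1)$. The even values of $l$ contribute $-4$, and so do the odd values. Thus $\Sigma=-8$, which is impossible.

In the other cases $r$ is odd, and the even values $l=-r\pm1$ contribute $-4-4r\delta$ in total.

\emph{Case $r=1$.} Suppose that $\delta\ne1$. Then $l=-3$ occurs only for the index $\tau$ with $\sgn Y_\tau=\sgn(\delta-1)$. So $\Sigma=4(\delta+1)-8\sgn(\delta-1)$. As $|\delta|<p/2$, this forces $\delta=-3$, contrary to Lemma~\ref{lem:three}.

\emph{Case $r=-3$.} If $\delta=-3$, then $\Sigma=-32$. Otherwise $l=5$ occurs only for the index $\tau$ with $\sgn Y_\tau=-\sgn(\delta+3)$. So $\Sigma=4\delta-12+8\sgn(\delta+3)$. This forces $\delta=1$, again contrary to Lemma~\ref{lem:three}.

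\emph{Case $r=-1$.} Here $\delta\ne-1$, so $\eta_1(1)=-\eta_2(1)$ and the odd values of $l$ cancel. Thus $\Sigma=4\delta-4$ and $\delta=1$. Now $\kappa_\tau(1+Y_\tau)=1+Y_\tau^3\equiv2\pmod{M_\tau}$, so $n$ has sign class $(p+1,p-1)$ by \eqref{eq:kappa}. We exclude this class by the second power sum, as in \cite{PY}. If $N\equiv\pm N'\pmod{M_\tau}$ with $0<N'\le|m_\tau|$, then $F(z)=\sum_{|k|<N'}(N'-|k|)z^k$ on $Z_\tau$. Hence $\sum_{Z_\tau}F(z)=|m_\tau|N'$. By \eqref{eq:param},
\[
a^{-n}\sum_{x\in\F_q}E_n(x,a)^2=\frac{q-1}2(p+1)+\frac{q+1}2(p-1)=-1
\]
in $\F_q$. For a permutation this sum is $0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Conditions (i) and (ii) are sufficient by Proposition~\ref{prop:known}.

Conversely, suppose that $E_n(X,a)$ permutes $\F_q$, and let $p$ be large enough for the results of Sections 3--5. By Lemma~\ref{lem:low} and \eqref{eq:kappa}, each $\kappa_\tau$ is invertible modulo $M_\tau$ and satisfies $\kappa_\tau N\equiv\pm2\pmod{M_\tau}$. Propositions~\ref{prop:compare} and~\ref{prop:digits} leave two possibilities.

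The first is $\kappa_1=\kappa_2=1$. Then $N\equiv\pm2$ modulo each of $q-1$ and $q+1$, which is (i).

The second is that $e=3$ and $\kappa_\tau=1-Y_\tau-Y_\tau^2$ for $\tau=1,2$. Since
\[
(1-Y-Y^2)(Y+Y^2)\equiv-2\pmod{1-Y^3},
\]
we get $N\equiv\pm Y(Y+1)\pmod{Y^3-1}$ for both $Y=p$ and $Y=-p$. This is (ii). \qed

\end{document}
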